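\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}
\newcommand{\PB}{\mathcal{PB}_X}
\newcommand{\G}{\mathcal G_X}
\newcommand{\E}{\mathcal E_X}
\newcommand{\I}{\mathcal I_X}
\newcommand{\U}{\mathcal U}
\newcommand{\HH}{\mathcal H}
\newcommand{\N}{\mathbb N}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\SR}{SR}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\codef}{codef}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\codom}{Codom}
\DeclareMathOperator{\Sym}{Sym}

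\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\title{Submonoids of infinite partial Brauer monoids\\ containing the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
East calculated relative ranks and Sierpi\'nski ranks, and decided the Bergman property, for the monoids generated by idempotents and units in an infinite partial Brauer monoid. We treat arbitrary submonoids $M$ containing the symmetric group. The Sierpi\'nski rank of $M$ equals its Sierpi\'nski rank relative to the symmetric group if $M$ has a bicyclic submonoid, and exceeds it by $2$ otherwise. When these ranks are finite, we characterise the Bergman property by a condition on products of two elements. We also classify the maximal subsemigroups containing the symmetric group, and find the relative rank of the partial Brauer monoid modulo every $M$. Examples show that the rank formula fails in partition monoids, and that the finiteness hypothesis in the Bergman criterion cannot be removed.
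\end{abstract}

\section{Introduction}

Sierpi\'nski proved that countably many self-maps of an infinite set can always be written as composites of just two \cite{Sie}. The \emph{Sierpi\'nski rank} $\SR(S)$ of a semigroup $S$ is the least $n$ such that each countable subset of $S$ lies in a subsemigroup with at most $n$ generators, or $\infty$ if there is no such $n$. It is $2$ for infinite symmetric groups, by Galvin \cite{Gal}, and for infinite symmetric inverse monoids, by Hyde and P\'eresse \cite{HP}. Mitchell and P\'eresse found that for monoids of injections or surjections it depends on the size of the underlying set \cite{MP}. A related notion comes from \cite{Ber,MMR}: $S$ has the \emph{(semigroup) Bergman property} if word length is bounded with respect to every generating set.

East studied these questions for partition monoids \cite{East14}, and then for the partial Brauer monoid $\PB$ on an infinite set $X$ \cite{East}. The latter paper considers eight monoids generated by idempotents and one- or two-sided units. Seven of them, all but the idempotent-generated submonoid $\E$, contain the symmetric group $\G$. East determines the \emph{relative ranks} among the eight, where $\rank(M:N)$ is the least size of a set $\Om\sub M$ with $M=\la N\cup\Om\ra$. He deduces that $\PB$ has Sierpi\'nski rank $2$ and the Bergman property. The five monoids on his list strictly between $\G$ and $\PB$ lack the Bergman property, and have Sierpi\'nski rank $2n+6$ or $3n+8$ when $|X|=\aleph_n$.

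Here we consider all \emph{overmonoids}, meaning monoids $M$ with $\G\sub M\sub\PB$. There are at least $2^{\aleph_0}$ of these, even for countable $X$. Let $\SR(M:\G)$ be the least $n\in\N$ such that every countable subset of $M$ lies in $\la\G\cup\Om\ra$ for some $\Om\sub M$ with $|\Om|\le n$, or $\infty$ if there is none. This equals $\rank(M:\G)$ when the latter is finite, and it is determined by a system of linear equations in cardinals (Proposition~\ref{prop:product}). Our main theorem states that
\[
\SR(M)=\begin{cases}\SR(M:\G)&\text{if $M$ has a bicyclic submonoid,}\\ \SR(M:\G)+2&\text{otherwise.}\end{cases}
\]
The second case is a routine extension of \cite[Proposition 5]{East12}. The substance is in the first, which includes the Hyde--P\'eresse theorem and East's theorem that $\SR(\PB)=2$. Their proofs use one-sided units that miss $|X|$ points. In a general overmonoid such units may miss only one point, and no two of the available generators need produce a unit at all. We borrow from \cite{HP} the device of hiding a permutation of finite order inside a generator, and from \cite{Gal} the use of commutators to isolate a piece of a permutation.

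We also classify the maximal subsemigroups of $\PB$ containing $\G$ or $\E$. The models here are the classifications for full transformation monoids \cite{Pin,EMP} and symmetric inverse monoids \cite{HaP}; see also Mesyan's description of the monoids of injections of a countable set that contain all permutations \cite{Mes}. Finally, we decide the Bergman property for all overmonoids of finite Sierpi\'nski rank. We do not obtain a criterion for infinite Sierpi\'nski rank, where the problem turns out to include that of recognising additive bases of $\N$. Table~\ref{tab} locates the results.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Result & Subject & Extends (from \cite{East})\\ \hline
Theorem \ref{thm:max} & Maximal subsemigroups above $\G$ or $\E$ & Theorems 4.7(ii), 5.12(ii)\\
Theorem \ref{thm:rel} & $\rank(\PB:M)$ for every $M$ above $\G$ or $\E$ & Theorems 4.7, 4.9, 5.12, 6.3, 7.1\\
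Theorem \ref{thm:SR} & $\SR(M)$ for every overmonoid & Theorems 8.3, 8.8\\
Theorem \ref{thm:B} & Bergman property and strong distortion & Lemma 8.1, Theorems 8.3, 8.8\\ \hline
\end{tabular}
\caption{The main results.}\label{tab}
\end{table}

Throughout, $X$ has infinite cardinality $\ka$, and $\rho$ is the number of infinite cardinals $\mu\le\ka$. We write $\N=\{0,1,2,\ldots\}$ and compose maps from left to right. Angle brackets denote generated subsemigroups. A monoid has a bicyclic submonoid when it contains $\al,\be$ with $\al\be=1\ne\be\al$.

\section{Partial Brauer monoids}\label{sect:PB}

In this section we fix notation and describe the product of two double cosets of $\G$.

The elements of $\PB$ are the partitions of $X\cup X'$ into blocks of size at most $2$, where the \emph{lower row} $X'$ is a disjoint copy of the \emph{upper row} $X$. To form $\al\be$, identify the lower row of $\al$ with the upper row of $\be$, and record which outer vertices are connected. Blocks are of five \emph{kinds}: transversals (which meet both rows), upper hooks (two upper vertices), upper singletons, lower hooks and lower singletons. Their numbers in $\al$ are the \emph{parameters} $t(\al)$, $h(\al)$, $s(\al)$, $h^*(\al)$, $s^*(\al)$, and this quintuple is the \emph{type} of $\al$. We use the same five letters to name the kinds. Put
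\[
\df(\al)=2h(\al)+s(\al)\qquad\text{and}\qquad\codef(\al)=2h^*(\al)+s^*(\al).
\]
The types that occur are those with $t+\df=t+\codef=\ka$. Interchanging the rows gives an anti-automorphism $\al\mapsto\al^*$, so every statement has a dual.

The right units of $\PB$ are the elements with $\df=0$, and the left units are those with $\codef=0$. The group of units is $\G$, and $\be\in\G\al\G$ if and only if $\al$ and $\be$ have the same type \cite[Lemmas 4.1 and 4.2]{East}. The elements without hooks form the symmetric inverse monoid $\I$. The transversals of $\al$ define a partial bijection $\overline\al:\dom(\al)\to\codom(\al)$, its \emph{skeleton}. Since $\overline\al\,\overline\be\sub\overline{\al\be}$, we have:
\begin{equation}\label{eq:skel}
\text{if $\overline\al_1\cdots\overline\al_k$ is a permutation, then it equals $\al_1\cdots\al_k$.}
\end{equation}

To state the product rule, take four symbols $T,S,T',S'$. Introduce cardinal unknowns $k$, $r_Y$ and $n_{YZ}=n_{ZY}$, where $Y,Z$ range over the symbols, and put $e_Y=r_Y+n_{YY}+\sum_Zn_{YZ}$.

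\begin{prop}\label{prop:product}
Let $\al,\be,\ga\in\PB$. Then $\ga\in\G\al\G\be\G$ if and only if the following system has a solution:
\begin{gather*}
t(\al)=e_T,\qquad s^*(\al)=e_S,\qquad t(\be)=e_{T'},\qquad s(\be)=e_{S'},\qquad k=k+\textstyle\sum_Yr_Y,\\
h(\be)=k+n_{TT}+n_{TS}+n_{SS},\qquad h^*(\al)=k+n_{T'T'}+n_{T'S'}+n_{S'S'},\\
t(\ga)=n_{TT'},\qquad h(\ga)=h(\al)+n_{TT},\qquad h^*(\ga)=h^*(\be)+n_{T'T'},\\
s(\ga)=s(\al)+n_{TS}+n_{TS'}+r_T,\qquad s^*(\ga)=s^*(\be)+n_{T'S'}+n_{ST'}+r_{T'}.
\end{gather*}
\end{prop}

\begin{proof}
Glue the lower row of $\al$ to the upper row of $\be$ by any bijection. The hooks in this middle row form alternating cycles, finite paths (possibly single vertices), rays and two-way infinite paths. A finite path has two ends and a ray has one. Label an end $T$ or $S$ if it is a transversal or singleton of $\al$, and $T'$ or $S'$ if it is a transversal or singleton of $\be$. Let $n_{YZ}$ count the finite paths with ends $Y,Z$, and let $r_Y$ count the rays with end $Y$.

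In each component, pair off hooks of $\al$ with hooks of $\be$. One hook of $\be$ is left over if there are two unprimed ends, one hook of $\al$ if there are two primed ends, and none otherwise. Let $k$ be the total number of pairs. Each ray contributes $\aleph_0$ pairs, so $k=k+\sum r_Y$. The other equations are direct counts.

Conversely, given a solution, take the prescribed numbers of rays and of finite paths without paired hooks, together with $k$ cycles of length $2$. As $k+\aleph_0\sum r_Y=k$, this uses the correct number of blocks of each kind, and so defines the required gluing.
\end{proof}

Thus overmonoids correspond to sets of types that contain the type of $1$ and are closed under this rule. Much of the next lemma is in \cite[Section 3]{East}. We use it and its dual freely.

\begin{lemma}\label{lem:ineq}
Let $\al,\be\in\PB$. Then
\begin{itemize}
\item[(i)] $t(\al\be)\le\min(t(\al),t(\be))$, and $q(\al)\le q(\al\be)\le q(\al)+t(\al)$ for $q\in\{h,s,\df\}$,
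\item[(ii)] $q(\al\be)\le q(\al)+q(\be)$ for $q\in\{h,\df\}$,
\item[(iii)] $s(\al\be)\le s(\al)+\df(\be)$ and $s(\al\be)\le s(\al)+s(\be)+\codef(\al)$,
\item[(iv)] $q(\be)\le q(\al\be)+\codef(\al)$ for $q\in\{h,s,\df\}$,
\item[(v)] if $\codef(\al)=0$, then $q(\al\be)=q(\al)+q(\be)$ for $q\in\{h,s,\df\}$,
\item[(vi)] if $\df(\al\be)=0$, then $\codef(\al)=\df(\be)+e$ and $\codef(\al\be)=\codef(\be)+e$ for some $e\le\ka$.
\end{itemize}
\end{lemma}

\begin{proof}
Substitute the equations of Proposition \ref{prop:product}, remembering that $k$ absorbs each $r_Y$. In (vi) we have $n_{TT}=n_{TS}=n_{TS'}=r_T=0$, and we take $e=2n_{T'T'}+n_{T'S'}+n_{ST'}+r_{T'}$.
\end{proof}

For infinite $\mu\le\ka$, let $\PB^\mu$ be the overmonoid $\{\ga:\df(\ga),\codef(\ga)\le\mu\}$. The case $\mu=\ka$ of the next lemma is essentially \cite[Lemma 4.3]{East}.

\begin{lemma}\label{lem:aGb}
If $\al,\be\in\PB^\mu$ are a right and a left unit, respectively, with $h^*(\al)=h(\be)=\mu$, then $\PB^\mu=\G\al\G\be\G$.
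\end{lemma}

\begin{proof}
For $\ga\in\PB^\mu$, take $k=\mu$, $r_S=s^*(\al)$, $r_{S'}=s(\be)$ and
$(n_{TT'},n_{TT},r_T,n_{T'T'},r_{T'})$ equal to the type of $\ga$. Set all other unknowns equal to $0$.
\end{proof}

\section{Maximal subsemigroups and relative ranks}\label{sect:max}

We now determine which sets generate $\PB$ modulo $\G$, or modulo the submonoid $\E$ generated by the idempotents. We need three facts about $\E$ from \cite[Theorem 5.8, Remark 5.9 and Lemma 5.11]{East}.
\begin{itemize}
\item[(E1)] Every element of $\E$ has $\df=\codef$.
\item[(E2)] $\E$ contains each $\ga$ with $\df(\ga)\ge2$ that fixes all but finitely many points of $X$. It also contains each $\ga$ with $\df(\ga)=\codef(\ga)\ge\aleph_0$ that moves at most $\df(\ga)$ points of its domain.
\item[(E3)] If $\al$ is a right unit and $\be$ a left unit, with $\codef(\al)=\df(\be)=\ka$, then $\PB=\al\E\be$.
\end{itemize}
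For $\mu=1$ or $\aleph_0\le\mu\le\ka$, put
\[
\U_\mu=\{\al:\df(\al)\ge\mu\text{ or }\codef(\al)<\mu\},\qquad
\HH=\{\al:t(\al)<\ka\text{ or }h^*(\al)<\ka\}.
\]
These are proper overmonoids. Indeed, suppose $\al,\be\in\U_\mu$ and $\df(\al\be)<\mu$. Then Lemma \ref{lem:ineq} shows in turn that $\df(\al)$, $\codef(\al)$, $\df(\be)$, $\codef(\be)$ and $\codef(\al\be)$ are less than $\mu$. Closure of $\HH$ follows from parts (i) and (ii) of that lemma. Note that $\E\sub\U_\mu$ by (E1), while $\E\not\sub\HH$ by (E2).

\begin{lemma}\label{lem:absorb}
Let $M$ be a submonoid containing $\G$ or $\E$. Suppose $\al,\be\in M$, where $\al$ is a right unit, $t(\be)=\ka$ and $\codef(\al)\ge\max(2,\df(\be))$. Then $\al\varepsilon\be$ is a right unit for some $\varepsilon\in M$.
\end{lemma}

\begin{proof}
Put $c=\codef(\al)$ and $W=X\sm(\codom(\al)\cap\dom(\be))$. If $c$ is infinite, enlarge $W$ to a set of size $c$ meeting each of $\codom(\al)$ and $\dom(\be)$ in $c$ points. In either case, some permutation $\pi$ supported on $W$ maps $\codom(\al)$ into $\dom(\be)$. Take $\varepsilon=\pi$ if $\G\sub M$. Otherwise take the restriction of $\pi$ to $\codom(\al)$, which lies in $\E$ by (E2).
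\end{proof}

\begin{lemma}\label{lem:climb}
Let $M$ be a submonoid containing $\G$ or $\E$, and contained in no $\U_\mu$. Then $M$ contains a right unit with $\codef=\ka$. If also $M\not\sub\HH$, then $M$ contains a right unit with $h^*=\ka$.
\end{lemma}

\begin{proof}
The powers of an element of $M\sm\U_1$ are right units whose codefects exceed any given integer. We show by induction on infinite $\mu\le\ka$ that $M$ contains a right unit with $\codef\ge\mu$. Take $\be\in M\sm\U_\mu$, so that $\df(\be)<\mu\le\codef(\be)$ and $t(\be)=\ka$. By the first sentence or by induction, there is an $\al$ to which Lemma \ref{lem:absorb} applies, and $\codef(\al\varepsilon\be)\ge\mu$. For the last assertion, apply Lemma \ref{lem:absorb} once more, with $\codef(\al)=\ka$ and $\be\in M\sm\HH$.
\end{proof}

\begin{thm}\label{thm:max}
\begin{itemize}
\item[(i)] The maximal subsemigroups of $\PB$ containing $\G$ are the $2\rho+4$ monoids $\U_\mu$, $\U_\mu^*$, $\HH$ and $\HH^*$. Those containing $\E$ are the $2\rho+2$ monoids $\U_\mu$ and $\U_\mu^*$.
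\item[(ii)] A set containing $\G$ or $\E$ generates $\PB$ if and only if it lies in none of these monoids.
\end{itemize}
\end{thm}

\begin{proof}
Part (ii) follows from Lemma \ref{lem:climb} and its dual, together with Lemma \ref{lem:aGb} or (E3). For (i), it remains to see that no monoid on the list contains another.

An element with $(\df,\codef)=(\mu,\nu)$ lies in $\U_\mu\sm\U_\nu$ if $\mu<\nu$, and one with $(\df,\codef)=(0,\nu)$ does so if $\nu<\mu$. A left unit with $h=\ka$ lies in $\HH$ and every $\U_\mu$, but not in $\HH^*$ or any $\U_\nu^*$. An element with $t=h=h^*=\ka$ lies in $\U_\mu\sm\HH$. A right unit with $s^*=\ka$ and $h^*=0$ lies in $\HH\sm\U_\mu$. The remaining cases are dual.
\end{proof}

\begin{thm}\label{thm:rel}
Let $M$ be a proper submonoid of $\PB$ containing $\G$ or $\E$. Then $\rank(\PB:M)=1$ if $M$ contains
\begin{itemize}
\item[(a)] a right unit with $h^*=\ka$, or a left unit with $h=\ka$, or
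\item[(b)] both a right unit with $\codef=\ka$ and a left unit with $\df=\ka$.
\end{itemize}
Otherwise, $\rank(\PB:M)=2$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:max}, it always suffices to adjoin the two elements described in (a). So one element suffices if (a) holds. If (b) holds, adjoin an element with $t=h=h^*=\ka$.

Conversely, suppose $\PB=\la M\cup\{\xi\}\ra$. By duality, assume $\df(\xi)\ge\codef(\xi)$. Then $\xi$ lies in every $\U_\mu$, so $M$ lies in none, and Lemma \ref{lem:climb} applies. If $M\not\sub\HH$, then (a) holds. Otherwise $\xi\notin\HH$, so $\codef(\xi)=\df(\xi)=\ka$. Then $\xi$ also lies in every $\U_\mu^*$, and the dual of Lemma \ref{lem:climb} gives (b).
\end{proof}

\section{Sierpi\'nski rank}\label{sect:SR}

This section proves the main theorem. We use the following facts about an infinite set $Y$.
\begin{itemize}
\item[(S1)] $\SR(\Sym(Y))=2$ \cite[Theorem 3.5]{Gal}.
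\item[(S2)] Every element of $\Sym(Y)$ is a commutator \cite{Ore}.
\item[(S3)] If $Y=Y_1\cup Y_2$ and $|Y_1\cap Y_2|=|Y|$, then $\Sym(Y_1)\cup\Sym(Y_2)$ generates $\Sym(Y)$ \cite{DNT}.
\end{itemize}
Call a pair of cardinals $(c,d)$ \emph{admissible} if both are positive integers, or if $\aleph_0\le c=d\le\ka$. The first lemma stores countably many permutations in two non-units.

\begin{lemma}\label{lem:key}
Let $(c,d)$ be admissible. There are a right unit $\al\in\I$ with $\codef(\al)=c$, and a left unit $\be\in\I$ with $\df(\be)=d$, having the following property. For each countable $C\sub\G$, there is $\si\in\G$ with $C\cup\{\si^{-1}\}\sub\la\si\al,\be\ra$.
\end{lemma}

\begin{proof}
Put $(m,n,\mu)=(c,d,cd)$ in the finite case, and $(m,n,\mu)=(1,1,c)$ otherwise. Choose an odd prime $p\nmid n$, and let $N=4p+1$. Let $P$ be the disjoint union of $\mu$ copies of $\N$ and $\ka$ copies of $\mathbb Z$, with successor map $x\mapsto x^+$. Identify $X$ with $P\times\{0,\ldots,N-1\}$, and let $\Sigma\le\G$ be the symmetric group of degree $N$ acting on the second coordinate. For $1\le l\le N$, define an injection $\phi_l:X\to X$ by
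\[
(x,i)\phi_l=\begin{cases}(x,i+1)&\text{if $i<l-1$,}\\(x^+,0)&\text{if $i=l-1$,}\\(x,i)&\text{if $i\ge l$.}\end{cases}
\]
Apart from fixed points, $\phi_l$ consists of $\mu$ rays and $\ka$ infinite cycles. Interleave the rays of $\phi_{2p}$ in groups of $n$, and likewise its cycles. This gives an injection $\al$ with $c$ rays and the same fixed points, such that $\al^n=\phi_{2p}$. In the same way we obtain $\be$ with $\df(\be)=d$ and $\be^m=\phi_N^{-1}$.

\medskip\noindent\textbf{Step 1: the group $\Sigma$.} For $1\le j\le2p$, put $\tau_j=\al^{nj}\be^{mj}=\phi_{2p}^j\phi_N^{-j}$. Directly from the definitions,
\[
(x,i)\tau_j=\begin{cases}(x,i)&\text{if $i<2p-j$,}\\(x,i+2p+1)&\text{if $2p-j\le i<2p$,}\\(x,i-j)&\text{if $i\ge2p$.}\end{cases}
\]
So $\tau_j\in\Sigma$ rotates the last $2p+1+j$ indices by $-j$. Since $\gcd(p,3p+1)=\gcd(2p,4p+1)=1$, the group $\la\tau_p,\tau_{2p}\ra$ contains the cycles $y=(p,\ldots,N-1)$ and $z=(0,\ldots,N-1)$. Now $u=zy^{-1}=(0,\ldots,p-1,N-1)$, and $u^{-1}y^{-1}uy=(0,N-1,p)$. The conjugates of this $3$-cycle by powers of $z$ have a connected system of supports, so they generate the alternating group. As $y$ is odd, $\la\tau_p,\tau_{2p}\ra=\Sigma$.

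\medskip\noindent\textbf{Step 2: the permutation $\si$.} For $0\le i<2p$, let $Q_i=P\times\{2i,2i+1\}$, and identify each $Q_i$ with $Q_0$ in the obvious way. The group $\Sigma$ induces all permutations of these sets. By (S3), $\G$ is generated by $\Sigma\cup\Sym(Q_0)$, so $C\sub\la\Sigma\cup D\ra$ for some countable $D\sub\Sym(Q_0)$. By (S1) and (S2), there are $a,b\in\Sym(Q_0)$ such that $D$ lies in the derived subgroup $K'$ of the group $K$ generated by $a$ and $b$.

Let $\de\in\G$ act as $a$, $b$, $(ab)^{-1}$ on $Q_p$, $Q_{p+1}$, $Q_{p+2}$, respectively, and trivially elsewhere. Let $\pi\in\Sigma$ be the $p$-cycle $Q_p\to Q_{p+1}\to\cdots\to Q_{2p-1}\to Q_p$. Since $ab(ab)^{-1}=1$, the permutation $\de\pi$ has order $p$. Let $\si$ be the power of $\de\pi$ with $\si^n=\de\pi$. The injection $\al$ fixes the support of $\si$ pointwise, so it commutes with $\si$.

\medskip\noindent\textbf{Step 3: recovering $C$.} The semigroup $V=\la\si\al,\be\ra$ contains
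\[
(\si\al)^{nj}\be^{mj}=(\de\pi)^j\tau_j\qquad\text{for $1\le j\le2p$.}
\]
Taking $j=p$ and $j=2p$ gives $\Sigma\sub V$. Taking $j=1$ then gives $\de\pi\in V$. Thus $V$ contains the group $L$ generated by $\Sigma$ and $\de\pi$, and $\si^{-1},\de\in L$.

Conjugating $\de$ by $\Sigma$ gives elements $\de_1,\de_2\in L$ that act on $Q_0$ as $a$ and $b$, and are supported on $Q_0\cup Q_1\cup Q_2$ and $Q_0\cup Q_3\cup Q_4$, respectively. Their commutator is $[a,b]\in\Sym(Q_0)$. Its conjugates under the group generated by $\de_1,\de_2$ generate $K'$. Hence $D\sub L$, and so $C\sub V$.
\end{proof}

The next lemma finds such a pair inside any generating set that produces a bicyclic submonoid. The left unit may have to be a product of several generators.

\begin{lemma}\label{lem:walk}
Let $\Om\sub\PB\sm\G$, and suppose $\la\G\cup\Om\ra$ has a bicyclic submonoid. After replacing $\Om$ by $\Om^*$ if necessary, there are a right unit $\om_0\in\Om$ and a cardinal $d$ such that:
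\begin{itemize}
\item[(i)] $(\codef(\om_0),d)$ is admissible, and
\item[(ii)] for each left unit $\be\in\I$ with $\df(\be)=d$, there are elements $\om'\in\G\om\G$, one for each $\om\in\Om\sm\{\om_0\}$, such that $\be$ lies in the semigroup generated by their skeletons.
\end{itemize}
\end{lemma}

\begin{proof}
Form a directed graph on the cardinals at most $\ka$. For each $\om\in\Om$ with $t(\om)=\ka$, and each $e\le\ka$, draw an arrow
\[
\df(\om)+e\longrightarrow\codef(\om)+e\qquad\text{labelled $\om$.}
\]
Write $1$ as a product over $\G\cup\Om$ with at least one factor from $\Om$. Every prefix is a right unit, so by Lemma \ref{lem:ineq}(vi) the codefects of the prefixes give a non-empty walk from $0$ to $0$. Its first label $\om_0$ is a right unit, and its last label $\om_*$ is a left unit. If $\codef(\om_0)$ and $\df(\om_*)$ are both finite, take $d=\df(\om_*)$ and choose $\om_*'$ with skeleton $\be$.

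Otherwise, by duality, assume that $d=\codef(\om_0)$ is infinite. There is a walk from $d$ to $0$. Take a shortest one, $d=\lam_0\to\cdots\to\lam_m=0$, with labels $\om_1,\ldots,\om_m$. Its vertices are distinct. Let $\lam_l$ be the first finite vertex.

If $\lam_{i-1}$ or $\lam_i$ is infinite, then cardinal arithmetic gives one of the following:
\begin{equation}\label{eq:jump}
\lam_{i-1}<\lam_i=\codef(\om_i)>\df(\om_i)\qquad\text{or}\qquad\codef(\om_i)<\df(\om_i)=\lam_{i-1}>\lam_i.
\end{equation}
Such a label therefore determines either the target or the source of its step. Consequently $\om_1,\ldots,\om_l$ are distinct. They also differ from $\om_0$, since no step has target $d$.

No vertex after $\lam_l$ is infinite. For suppose $\lam_i$ were the first one. Then $\codef(\om_l)$ and $\df(\om_i)$ are finite, so by \eqref{eq:jump} there is an arrow $\lam_{l-1}\to\lam_i$. It is labelled $\om_l$ if $\lam_i<\lam_{l-1}$, and $\om_i$ otherwise. This would shorten the walk.

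If $\lam_l=0$, put $\xi_l=1$. Otherwise $\om_m$ is a left unit of finite positive defect, so it differs from $\om_0,\ldots,\om_l$. In this case let $\om_m'=\om_m$, and let $\xi_l$ be a power of $\overline\om_m$ with $\df(\xi_l)\ge\codef(\om_l)$. Replace $\lam_l$ by $\df(\xi_l)$. There is still an arrow $\lam_{l-1}\to\lam_l$ labelled $\om_l$.

We now work backwards. Suppose $1\le i\le l$ and $\xi_i\in\I$ is a left unit of defect $\lam_i$. Write $\lam_i=\codef(\om_i)+e$ and $\lam_{i-1}=\df(\om_i)+e$. Since $t(\om_i)=\ka$, we may choose $\om_i'\in\om_i\G$ whose codomain consists of $\dom(\xi_i)$ and $e$ further points. Then $\xi_{i-1}=\overline{\om_i'}\,\xi_i$ is a left unit of defect $\lam_{i-1}$. Finally, $\xi_0$ has defect $d$, so $\be=\pi\xi_0$ for some $\pi\in\G$. Replace $\om_1'$ by $\pi\om_1'$, and put $\om'=\om$ for all unused $\om$.
\end{proof}

\begin{prop}\label{prop:gen}
Let $\Om\sub\PB\sm\G$ be finite, and suppose $\la\G\cup\Om\ra$ has a bicyclic submonoid. Then each countable subset $D$ of $\la\G\cup\Om\ra$ lies in a subsemigroup generated by a set obtained by choosing one element of $\G\om\G$ for each $\om\in\Om$.
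\end{prop}

\begin{proof}
The statement is self-dual, so we may take $\om_0$ and $d$ from Lemma \ref{lem:walk}. Let $\al,\be$ be given by Lemma \ref{lem:key} for the pair $(\codef(\om_0),d)$. Choose $\om_0'\in\om_0\G$ with skeleton $\al$, and choose the other $\om'$ by Lemma \ref{lem:walk}(ii). There is a countable $C\sub\G$ such that $D$ lies in the semigroup generated by $C$ and all the $\om'$. Take $\si$ for this $C$.

Let $V$ be generated by $\si\om_0'$ and the $\om'$ with $\om\ne\om_0$. By \eqref{eq:skel}, $V$ contains every permutation in $\la\si\al,\be\ra$. So it contains $C$ and $\si^{-1}$, hence also $\om_0'$, and hence $D$.
\end{proof}

\begin{thm}\label{thm:SR}
Let $M$ be any monoid with $\G\sub M\sub\PB$. Then
\[
\SR(M)=\begin{cases}\SR(M:\G)&\text{if $M$ has a bicyclic submonoid,}\\ \SR(M:\G)+2&\text{otherwise.}\end{cases}
\]
\end{thm}

\begin{proof}
By (S1), $\SR(M:\G)\le\SR(M)\le\SR(M:\G)+2$. So we may assume both ranks are finite. Let $D\sub M$ be countable.

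Suppose $M$ has a bicyclic submonoid, and add its two generators to $D$. Then $D\sub\la\G\cup\Om\ra$ for some $\Om\sub M\sm\G$ with $|\Om|\le\SR(M:\G)$. Proposition \ref{prop:gen} gives $\SR(M)\le\SR(M:\G)$.

Otherwise, a product in $M$ is a unit only if all its factors are units \cite[Lemma 2.3]{East}. Add two non-commuting permutations to $D$, and take $\Om\sub M$ with $D\sub\la\Om\ra$ and $|\Om|\le\SR(M)$. Then $|\Om\cap\G|\ge2$, and $D\sub\la\G\cup(\Om\sm\G)\ra$. So $\SR(M:\G)\le\SR(M)-2$.
\end{proof}

\begin{rem}\label{rem:SR}
If $\rank(M:\G)$ is countable, then $\SR(M:\G)=\rank(M:\G)$, reading $\aleph_0$ as $\infty$. This always applies when $\ka<\aleph_{\om_1}$, since there are then only countably many types. In particular, East's values $2$, $2n+6$ and $3n+8$ follow from his relative ranks $2$, $2n+4$ and $3n+6$.

Theorem \ref{thm:SR} and Lemma \ref{lem:aGb} give $\SR(\PB^\mu)=2$ for every infinite $\mu\le\ka$. The monoid $\I^{\rm fin}$ of partial bijections with finite defect and codefect also has Sierpi\'nski rank $2$, as it is generated by $\G$, an injection of codefect $1$ and its inverse.

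For larger $\ka$, the ordinary relative rank is not the right invariant. If $\ka\ge\aleph_{\om_1}$, then $M=\bigcup_{\mu<\aleph_{\om_1}}\PB^\mu$ has $\SR(M)=2$, but $\rank(M:\G)=\aleph_1$.
\end{rem}

It is natural to ask whether Theorem \ref{thm:SR} extends to the partition monoid $\mathcal P_X$, in which blocks may have any size \cite{East14}. It does not.

\begin{prop}\label{prop:PX}
If $X$ is countably infinite, then there is a monoid $\G\sub M\sub\mathcal P_X$ that has a bicyclic submonoid, and satisfies $\rank(M:\G)\le2<\SR(M)$.
\end{prop}

\begin{proof}
Partition $X$ into sets $B_x$ ($x\in X$) so that each power of $2$ occurs exactly once as a size. Let $\al$ have blocks $\{x\}\cup B_x'$, and put $M=\la\G\cup\{\al,\al^*\}\ra$. Then $\al\al^*=1\ne\al^*\al$. Every block of an element $\xi\in M$ meets both rows. Write $U\xi=V$ if $U\cup V'$ is a union of blocks of $\xi$. This defines a partial action of $M$ on the finite subsets of $X$, in which a right unit is defined on all singletons.

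Regard the elements of $\G\al\G$ and $\G\al^*\G$ as letters of height $1$ and $-1$, and let heights add. Call a word \emph{balanced} if it has height $0$ and no prefix of negative height. A balanced word is a concatenation of \emph{prime} ones, which return to height $0$ only at the end.

For letters $a,b$ of heights $1,-1$, let $u(a,b)\in\G$ send $x$ to the point $y$ for which the block of $x$ in $a$ and the block of $y'$ in $b$ have equal size. By uniqueness of binary expansions, $a\pi b$ acts as a restriction of $u(a,b)$ for every $\pi\in\G$. By induction, a prime word with first letter $a$ and last letter $b$ acts as a restriction of $u(a,b)$. Hence a balanced word representing a right unit represents a permutation. Also, a word representing a right unit has no prefix of negative height, since a letter of height $-1$ is undefined on some singletons. Together with the dual statement, this shows that words representing units are balanced.

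Suppose $\la\xi,\eta\ra$ contains $\al$ and $\al^*$, where $\xi,\eta\in M$. Considering the first non-unit factor of $\al$ and the last of $\al^*$, we may assume that $\xi$ is a right unit and $\eta$ a left unit, and that neither is a unit. Absorbing a balanced prefix into the next letter, write $\xi$ as a word whose non-empty prefixes all have positive height. Let $a$ be its first letter. Dually, write $\eta$ as a word whose non-empty suffixes have negative height, with last letter $b$.

In a product of these two words that represents a unit, each prime factor starts with a copy of $\xi$ and ends with a copy of $\eta$. So every unit in $\la\xi,\eta\ra$ is a power of $u(a,b)$. Thus $\la\xi,\eta\ra$ cannot also contain two non-commuting permutations.
\end{proof}

\section{The semigroup Bergman property}\label{sect:B}

A semigroup is \emph{strongly distorted} if there are integers $m,a_1,a_2,\ldots$ such that, for each sequence $\ga_1,\ga_2,\ldots$ of its elements, there is a set of at most $m$ elements over which every $\ga_n$ has length at most $a_n$. For uncountable semigroups, this implies the Bergman property \cite[Proposition 2.2 and Lemma 2.4]{MMR}. The group $\G$ is strongly distorted, by Galvin's universal sequence \cite{Gal}; see also \cite[Section 1]{HJMP}.

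Fix an overmonoid $M$. We call a factorisation $\ga=\al\be$, with $\al,\be\in M$,
\begin{itemize}
\item \emph{$h$-wide} if $h(\be)$ is infinite, and \emph{$h^*$-wide} if $h^*(\al)$ is infinite,
\item \emph{$s$-wide} and \emph{$s^*$-wide} if $\codef(\al)$ and $\df(\be)$ are both infinite.
\end{itemize}
Let $q\in\{h,s,h^*,s^*\}$. If $q(\ga)$ is finite, then in any $q$-wide factorisation both $\codef(\al)$ and $\df(\be)$ are infinite, by Lemma \ref{lem:ineq}(iv). We say that $\ga\in M$ is \emph{$q$-rigid} if $q(\ga)$ is finite and $\ga$ has no $q$-wide factorisation. The criterion for the Bergman property will be:
\begin{itemize}
\item[(R)] there is $N\in\N$ such that $q(\ga)\le N$ whenever $q\in\{h,s,h^*,s^*\}$ and $\ga$ is $q$-rigid.
\end{itemize}
For $B\in\N$, let $M_B$ be the set of elements of $M$ whose finite parameters are all at most $B$. We begin with the estimate that makes (R) necessary.

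\begin{lemma}\label{lem:rigid}
If $\ga=\al_1\cdots\al_k$ is $q$-rigid, with each $\al_i\in M_B$, then $q(\ga)\le6Bk^2$.
\end{lemma}

\begin{proof}
By duality, let $q\in\{h,s\}$. Put $\de_j=\al_1\cdots\al_j$, with $\de_0=1$. If $q=h$, then each $h(\al_j)$ is finite, since otherwise $\ga=\de_{j-1}(\al_j\cdots\al_k)$ would be $h$-wide. So $h(\ga)\le Bk$.

Now let $q=s$. Let $i$ be the least index with $\codef(\al_i)$ infinite, or $i=k$ if there is none. For $j\le i$ we have $\codef(\de_{j-1})\le3B(j-1)$. Since $s(\de_j)\le s(\ga)$ is finite, Lemma \ref{lem:ineq}(iv) shows that $s(\al_j)$ is finite. Lemma \ref{lem:ineq}(iii) then gives $s(\de_j)\le s(\de_{j-1})+3Bj$, whence $s(\de_i)\le3Bk^2$.

Suppose some $j>i$ has $\df(\al_j)$ infinite, and take the least such $j$. Then $\codef(\de_i)$ is infinite and $\df(\al_{i+1}\cdots\al_{j-1})$ is finite, so $\codef(\de_{j-1})$ is infinite. This makes $\de_{j-1}(\al_j\cdots\al_k)$ an $s$-wide factorisation, a contradiction. Hence $s(\ga)\le s(\de_i)+\df(\al_{i+1}\cdots\al_k)\le6Bk^2$.
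\end{proof}

For the converse, we need to increase parameters without lengthening a product. For a word $w=(\al_1,\ldots,\al_k)$, write $[w]=\G\al_1\G\cdots\G\al_k\G$. A \emph{stack} consists of disjoint rows $X_0,\ldots,X_k$ and, for each $i$, a \emph{layer} partitioning $X_{i-1}\cup X_i$ into blocks of size at most $2$. Its connected components are countable, and induce a partition of $X_0\cup X_k$, the \emph{outcome}. Thus $\ga\in[w]$ if and only if some stack has layers of the same types as $\al_1,\ldots,\al_k$, and outcome of the same type as $\ga$.

Let $q$ be any of the five kinds, and let $\lam$ be infinite. A \emph{$(q,\lam)$-pump} for $w$ is a connected stack whose outcome is one block of kind $q$, and whose $i$th layer uses only kinds $r$ with $r(\al_i)\ge\lam$. When $\lam=\aleph_0$ we speak of a \emph{$q$-pump}. Adjoining $\nu\le\lam$ disjoint copies of a pump to a stack for $w$ leaves the types of the layers unchanged. It adds $\nu$ to the parameter $q$ of the outcome, and changes no other. Different pumps may therefore be used simultaneously.

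\begin{lemma}\label{lem:pump}
The word $w=(\al_1,\ldots,\al_k)$ has
\begin{itemize}
\item[(i)] a $t$-pump if every $t(\al_l)$ is infinite,
\item[(ii)] an $h$-pump if, for some $j$, $h(\al_j)$ and all $t(\al_l)$ with $l<j$ are infinite,
\item[(iii)] an $s$-pump if, for some $i<j$, $\codef(\al_i)$, $\df(\al_j)$ and all $t(\al_l)$ with $l<j$ are infinite,
\item[(iv)] a $(q,\lam)$-pump if some $\ga\in[w]$ has $\aleph_0\le q(\ga)\le\lam$, and no parameter $\nu$ of any $\al_l$ satisfies $q(\ga)\le\nu<\lam$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), use a chain of transversals. For (ii), join two chains of transversals by an upper hook in layer $j$.

For (iii), descend by transversals to layer $j$, and use an upper hook or singleton, choosing a kind that occurs infinitely often in $\al_j$. If it is a hook, ascend to layer $i$ and make the corresponding choice of lower block. Continue back and forth until a singleton is used, or forever.

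For (iv), take a stack for $\ga$. The blocks whose kind occurs fewer than $q(\ga)$ times in their layer number fewer than $q(\ga)$ in total. So one of the $q(\ga)$ components producing a block of kind $q$ avoids them all, and this component is the pump.
\end{proof}

\begin{lemma}\label{lem:insert}
\begin{itemize}
\item[(i)] If $t(\ga)=\ka$ and $\ga=\al\be$, with $\codef(\al)$ and $\df(\be)$ infinite, then $\ga\in[\al,\ga,\be]$.
\item[(ii)] If $t(\ga)<\ka$, then $\ga\in[\ga,\ga]$. If $t(\ga)$ is finite, and the type of $\ga'$ differs from that of $\ga$ only in that $t(\ga')=\aleph_0$, then $\ga\in[\ga',\ga]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i). Insert an identity layer into the stack for $\al\be$. We add new components to supply this layer with the non-transversal blocks of $\ga$. By duality, consider an upper kind $q$.

If $q(\ga)$ is infinite, add $q(\ga)$ such blocks and join them to the top row by transversals. This does not alter the type of the first layer or of the outcome.

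If $q(\ga)$ is finite, add $q(\ga)$ such blocks, and continue each of their vertices by a path that never reaches the top or bottom row. The path uses alternately a lower kind occurring infinitely often in $\al$ and an upper kind occurring infinitely often in $\be$, passing between them along new transversals of the middle layer. Again the types of the outer layers and the outcome are unchanged.

(ii). Here $\df(\ga)=\codef(\ga)=\ka$. Join $t(\ga)$ transversals of the first factor to the transversals of the second. If the first factor is $\ga'$, attach its $\aleph_0$ remaining transversals to upper singletons of $\ga$ if $s(\ga)=\ka$, and otherwise in pairs to upper hooks of $\ga$. Do this so that $\ka$ upper vertices of $\ga$ remain unused, and match the remaining vertices arbitrarily. The outcome has the type of $\ga$.
\end{proof}

\begin{lemma}\label{lem:words}
Suppose $M$ satisfies (R), and let $B\in\N$. Put $N'=4N+2B$. Then each $\ga\in\la M_B\ra$ lies in $[w]$ for some word $w$ over $M$ that has a $q$-pump for every $q\in\{h,s,h^*,s^*\}$ with $N'<q(\ga)<\aleph_0$.
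\end{lemma}

\begin{proof}
Suppose first that $t(\ga)=\ka$. For each relevant $q$, choose a $q$-wide factorisation $\ga=\al_q\be_q$. Repeated use of Lemma \ref{lem:insert}(i) gives $\ga\in[w]$, where
\[
w=(\al_{q_1},\ldots,\al_{q_m},\ga,\be_{q_m},\ldots,\be_{q_1}).
\]
All letters have $t=\ka$, so Lemma \ref{lem:pump} and its dual give the pumps.

Now suppose $t(\ga)<\ka$. At most one of $h(\ga),s(\ga)$ is finite, and at most one of $h^*(\ga),s^*(\ga)$. Also $\ga\in[\ga,\ga]$. An $h$- or $s$-pump survives when letters are appended to a word, and dually. So it suffices to find a word $w$ with $\ga\in[w]$ having a $q$-pump, for a single $q\in\{h,s\}$ with $N'<q(\ga)<\aleph_0$. If $t(\ga)$ is infinite, a $q$-wide factorisation will do.

Assume then that $t(\ga)$ is finite. Write $\ga=\al_1\cdots\al_k$ over $M_B$, and suppose this word has no $q$-pump. Let $\de=\al_1\cdots\al_i$ be the longest prefix all of whose letters have infinite $t$. We claim that $N<r(\de)<\aleph_0$ for some $r\in\{h,s,h^*,s^*\}$, with $r=h$ if $q=h$.

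This is clear if $i=k$. Otherwise $t(\al_{i+1})\le B$, so $\df(\al_{i+1})=\ka$ and $q(\ga)\le q(\de\al_{i+1})+B$. Note that $q(\de)\le q(\de\al_{i+1})\le q(\ga)$. If $q=h$, then $h(\al_{i+1})$ is finite by Lemma \ref{lem:pump}(ii), so $h(\ga)\le h(\de)+2B$. If $q=s$, then $\codef(\de)$ is finite by Lemma \ref{lem:pump}(iii). Hence $s(\al_{i+1})$ is finite, and
\[
s(\ga)\le s(\de)+2h^*(\de)+s^*(\de)+2B.
\]
The claim follows in both cases.

If $t(\de)$ is infinite, take an $r$-wide factorisation $\de=\al\be$, and put $w=(\al,\be,\al_{i+1},\ldots,\al_k)$. If $t(\de)$ is finite, a $t$-pump for $(\al_1,\ldots,\al_i)$ gives $\de'\in M$ whose type differs from that of $\de$ only in that $t(\de')=\aleph_0$. Take an $r$-wide factorisation $\de'=\al\be$, and put $w=(\al,\be,\de,\al_{i+1},\ldots,\al_k)$. In either case $\ga\in[w]$, using Lemma \ref{lem:insert}(ii) in the second. Since $t(\al)$ is infinite, the first two letters provide a $q$-pump.
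\end{proof}

\begin{thm}\label{thm:B}
Let $M$ be any monoid with $\G\sub M\sub\PB$. The following are equivalent:
\begin{itemize}
\item[(i)] $M$ is strongly distorted,
\item[(ii)] $\SR(M)$ is finite and $M$ has the semigroup Bergman property,
\item[(iii)] $\SR(M)$ is finite and $M$ satisfies (R).
\end{itemize}
\end{thm}

\begin{proof}
We noted above that (i) implies (ii). If $\SR(M)$ is finite, then $M=\la M_B\ra$ for some $B$. Otherwise we could choose $\ga_B\notin\la M_B\ra$ for each $B$, and these elements would lie in no finitely generated subsemigroup. So (ii) implies (iii), by Lemma \ref{lem:rigid}.

Assume (iii), and let $C\sub M$ be countable. Since $M=\la M_B\ra$, Lemma \ref{lem:words} gives a constant $N'$ and a word $w_\ga$ for each $\ga\in C$. Choose $\Om\sub M$ with $1\in\Om$ and $|\Om|\le\SR(M)+1$, such that all letters of these words lie in $\la\Om\ra$. For $\xi\in\la\G\cup\Om\ra$, let $\ell(\xi)$ be the least length of a non-empty word $w$ over $\Om$ with $\xi\in[w]$.

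We claim that $\ell$ is bounded on $C$. If not, take $\ga_0,\ga_1,\ldots\in C$ with $\ell(\ga_n)\to\infty$. After passing to a subsequence, each parameter $q$ is either constant or strictly increasing along the sequence. Discarding initial terms, we may assume that each increasing $q$ satisfies one of the following:
\begin{itemize}
\item[(a)] all $q(\ga_n)$ are finite, and exceed both $N'$ and every finite parameter of an element of $\Om$;
\item[(b)] all $q(\ga_n)$ are infinite, and no parameter $\nu$ of an element of $\Om$ satisfies $q(\ga_0)\le\nu<q(\ga_n)$ for any $n$.
\end{itemize}
Let $L$ be the sum of the values of $\ell$ on the letters of $w_{\ga_0}$, and fix $n$. Use the pumps of $w_{\ga_0}$ to raise each parameter $q\ne t$ of sort (a) from $q(\ga_0)$ to $q(\ga_n)$. This gives an element $\xi\in[w_{\ga_0}]$, so $\xi\in[w]$ for a word $w$ over $\Om$ of length at most $L$.

If $t$ is of sort (a), then every letter of $w$ has infinite $t$, so $w$ has a $t$-pump. For each $q$ of sort (b), Lemma \ref{lem:pump}(iv) gives a $(q,q(\ga_n))$-pump for $w$. Applying these pumps to a stack for $\xi$ shows that $\ga_n\in[w]$. Thus $\ell(\ga_n)\le L$ for all $n$, a contradiction.

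So each countable $C$ has a bound $L$ with respect to some $\Om$ of the stated size. One value of $L$ works for every $C$: otherwise, take the union of a counterexample for each $L$. Given a sequence $(\ga_n)$ in $M$, we may therefore write
\[
\ga_n=\pi_{n,0}\,\om_{n,1}\,\pi_{n,1}\cdots\om_{n,L}\,\pi_{n,L}\qquad\text{with $\om_{n,i}\in\Om$ and $\pi_{n,i}\in\G$.}
\]
List the $\pi_{n,i}$ lexicographically and apply strong distortion of $\G$. This proves (i).
\end{proof}

\begin{rem}
By Lemma \ref{lem:aGb}, $\PB^\mu$ has no rigid elements, so it is strongly distorted for every infinite $\mu\le\ka$. Every element of $\I^{\rm fin}$ is $s$-rigid, so this monoid has Sierpi\'nski rank $2$ but lacks the Bergman property. In each of East's monoids generated by $\G$ and idempotents and/or left units, all elements of finite defect are $s$-rigid by \cite[Lemma 6.9]{East}. So these monoids fail (R).
\end{rem}

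We finish by showing that, without finite Sierpi\'nski rank, (R) is neither necessary nor sufficient for the Bergman property. For $\{0,1\}\sub A\sub\N$, let $S_A$ be the submonoid of $(\N^2,+)$ generated by the pairs $(1,1+a)$ and $(1+a,1)$ with $a\in A$. Let $M(A)$ be the set of left units $\al$ with $(h(\al),s(\al))\in S_A$. By Lemma \ref{lem:ineq}(v), this is an overmonoid, and $(h,s)$ is a homomorphism from it onto $S_A$. Different sets $A$ give different monoids.

\begin{prop}\label{prop:limits}
\begin{itemize}
\item[(i)] No $M(A)$ satisfies (R). However, $M(A)$ has the Bergman property if and only if, for some $L$, every natural number is a sum of $L$ elements of $A$.
\item[(ii)] If $\ka\ge\aleph_\om$, then $M=\bigcup_{n\in\N}\PB^{\aleph_n}$ satisfies (R), but lacks the Bergman property.
\end{itemize}
\end{prop}

\begin{proof}
(i). Every element of $M(A)$ is $s$-rigid, and $s$ is unbounded. The listed generators of $S_A$ are indecomposable, since non-zero elements of $S_A$ have both coordinates positive. So a generating set of $M(A)$ meets each corresponding double coset, and also contains a generating set of $\G$. As $\G$ has the Bergman property, $M(A)$ has it if and only if length in $S_A$ is bounded with respect to the listed generators.

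If this length is at most $L$, then considering $(n,n)$ shows that each $n$ is a sum of $2L$ elements of $A$. Conversely, suppose each natural number is a sum of $L$ elements of $A$. Then any $(x,y)$ with $x,y\ge2L$ is a sum of $L$ generators of each form. Any other $(x,y)\in S_A$ has length at most $\min(x,y)<2L$.

(ii). By Lemma \ref{lem:aGb}, $M$ has no rigid elements. Let $\Gamma$ consist of the $\ga\in M$ for which $\codef(\ga)$ is at most the successor of $\max(\aleph_0,\df(\ga))$. It contains all left units of $M$. By Lemma \ref{lem:absorb} and induction, $\la\Gamma\ra$ contains a right unit with $h^*=\codef=\aleph_n$ for each $n$. So $M=\la\Gamma\ra$, by Lemma \ref{lem:aGb}. But by Lemma \ref{lem:ineq}(vi), a right unit of length $k$ over $\Gamma$ has codefect at most $\aleph_k$.
\end{proof}

\end{document}
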